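# Bidynamical Poisson groupoids from one exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pujol showed that a reductive decomposition $\mathfrak g=\mathfrak l\oplus\mathfrak m$ gives an explicit solution of the classical dynamical Yang–Baxter equation, unique up to formal gauge equivalence, whose Poisson groupoid has a dynamical dual. We give a short proof. The solution, its closed formula and the duality are all read off from the exponential of one derivation of a Courant bracket. The same method upgrades formal gauge equivalence to smooth or analytic gauge equivalence, and gives a dynamical dual for every solution on a star-shaped domain. An example shows that contractibility of the domain is not enough.

## 1. The theorem

### Setting

Lie algebras are finite-dimensional over $\mathbb R$ or $\mathbb C$. Maps are smooth or analytic (holomorphic over $\mathbb C$), or formal at $0$ when we say so. An asterisk on a map denotes its transpose. Our conventions are those of [P, PP].

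A Lie quasi-bialgebra $\mathcal G=(\mathfrak g,[\,,],\varpi,\varphi)$ is a Lie algebra structure on $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ for which $\mathfrak g$ is a subalgebra and the natural symmetric form $(\,,)$ is invariant. Here
$$(\varpi_x\xi,\eta)=([x,\xi],\eta),\qquad \varphi(\xi,\eta,\zeta)=([\xi,\eta],\zeta).$$

Fix a subalgebra $\mathfrak l\subset\mathfrak g$ and a coadjoint-invariant open set $U\subset\mathfrak l^*$. For $z\in\mathfrak l$, let $X_z$ be the vector field $X_z(p)=p\circ\operatorname{ad}_z$. A map $c:U\to\mathfrak d$ is *equivariant* if $\partial_{X_z}c+[z,c]=0$ for all $z$.

Given $\ell:U\to\wedge^2\mathfrak g\subset\operatorname{Hom}(\mathfrak g^*,\mathfrak g)$ and $\xi\in\mathfrak g^*$, put $\hat\xi=\xi+\ell\xi$ and $\bar\xi=\xi|_{\mathfrak l}$. We call $\ell$ a *solution* (a classical dynamical $\ell$-matrix) if
$$\sum_{\rm cyclic}(\partial_{\bar\xi}\hat\eta,\hat\zeta)=([\hat\xi,\hat\eta],\hat\zeta),\tag{1}$$
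$$(\partial_{X_z}\hat\xi+[z,\hat\xi],\hat\eta)=0\tag{2}$$
for all $\xi,\eta,\zeta\in\mathfrak g^*$ and $z\in\mathfrak l$. Expanding the hats gives the Yang–Baxter equation and the equivariance condition of [P].

Let $G$ be a connected group with Lie algebra $\mathfrak g$, carrying a group cocycle $\Pi$ that integrates $\varpi$. It acts on $\mathfrak d$ by $\operatorname{Ad}_x(y+\operatorname{Ad}_x^*\xi)=\operatorname{Ad}_xy+\Pi_x\xi+\xi$. The *gauge transform* of $\ell$ by an equivariant map $\sigma:U\to G$ is
$$\ell^\sigma\xi=\operatorname{Ad}_\sigma\ell\operatorname{Ad}_\sigma^*\xi+\Pi_\sigma\xi+\rho\big(\overline{\operatorname{Ad}^*_\sigma\xi}\big)-\rho^*\xi,\qquad \rho=d\sigma\,\sigma^{-1}.\tag{3}$$

The *dynamical Poisson groupoid* of a solution [EV, LP, PP] is $\mathbb G=U\times G\times U$ with the bracket
$$\begin{aligned}\{f,g\}(p,x,q)={}&p([\delta f,\delta g])-q([\delta'f,\delta'g])+(Df,\delta g)-(Dg,\delta f)\\&+(D'f,\delta'g)-(D'g,\delta'f)+\big(Df,(\Pi_x+\operatorname{Ad}_x\ell_q\operatorname{Ad}_x^*-\ell_p)Dg\big).\end{aligned}\tag{4}$$
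Here $\delta,\delta'$ are the derivatives in $p,q$, and $D$ and $D'=\operatorname{Ad}_x^*D$ are the right and left derivatives in $x$.

The Lie algebroid of $\mathbb G$ is $A=TU\oplus\mathfrak g$, and (4) makes $A^*$ a Lie algebroid. As in [P], a Poisson groupoid $\mathbb G'$ over $U$ is *dual* to $\mathbb G$ if there is a Lie algebroid isomorphism $T:A'\to A^*$ over $\mathrm{id}_U$ such that $-T^*:A\to A'^*$ is also one. This determines the source-connected dual up to covering. We call $\mathbb G$ *bidynamical* if it has a dynamical dual.

Write $\mathfrak l^\perp,\mathfrak m^\perp$ for annihilators in $\mathfrak g^*$. The hypothesis of the theorem is
$$\mathfrak g=\mathfrak l\oplus\mathfrak m,\qquad[\mathfrak l,\mathfrak m]\subset\mathfrak m,\qquad\varpi|_{\mathfrak l}=0,\qquad\varphi|_{\wedge^3\mathfrak l^\perp}=0.\tag{H}$$
The first two conditions define a *reductive decomposition*. The last two follow from (1) and (2) at $p=0$ whenever a solution with $\ell_0=0$ exists.

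Under (H), the four summands of $\mathfrak d=\mathfrak l\oplus\mathfrak m\oplus\mathfrak m^\perp\oplus\mathfrak l^\perp$ are $\mathfrak l$-stable. So the isomorphism $s:\mathfrak l^*\to\mathfrak m^\perp$ defined by $(sp,z)=p(z)$ is equivariant. The Lagrangian subspace
$$\mathfrak g^\star=\mathfrak l\oplus\mathfrak l^\perp$$
is a subalgebra, because $([\cdot,\cdot],\cdot)$ vanishes on it.

The *dual quasi-bialgebra* $\mathcal G^\star$ consists of $\mathfrak d$ with the form $-(\,,)$, the subalgebra $\mathfrak g^\star$, and the complement $\mathfrak m^\perp\oplus\mathfrak m$. Negating the form negates $\varpi$ and keeps $\varphi$, so this agrees with [P, Definition 3.5]. It satisfies (H), with $s^\star=-s$ and $\mathfrak g^{\star\star}=\mathfrak g$.

Finally, define maps $P,Q:\mathfrak d\to\mathfrak g$, entire in $p$, by
$$\phi_k=\sum_{n\ge0}\frac{(-\operatorname{ad}_{sp})^n}{(n+k)!},\qquad P=\mathrm{pr}_{\mathfrak m}\phi_0+\mathrm{pr}_{\mathfrak l}\phi_1,\qquad Q=\mathrm{pr}_{\mathfrak m}\phi_1+\mathrm{pr}_{\mathfrak l}\phi_2 .$$
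Let $U^{\rm can}$ be the set where $P|_{\mathfrak g}$ is invertible. It contains $0$, where $P|_{\mathfrak g}$ is the identity.

**Theorem.** *In (A)–(C), assume (H).*

**(A) Existence.** *The formula*
$$\ell^{\rm can}\xi=(P|_{\mathfrak g})^{-1}(Qs\bar\xi-P\xi)\tag{5}$$
*defines a solution with $\ell^{\rm can}_0=0$ and $\ell^{\rm can}_p\,sp=0$. Its domain of analyticity is the invariant open set $U^{\rm can}$.*

**(B) Duality.** *The canonical solutions of $\mathcal G$ and $\mathcal G^\star$ have the same domain, and their Poisson groupoids are dual over all of it.*

**(C) Uniqueness.** *Let $\ell$ be a formal, smooth or analytic solution with $\ell_0=0$. Then $\ell=(\ell^{\rm can})^\sigma$, formally or on an invariant neighbourhood of $0$, for an equivariant $\sigma=1+O(p^2)$ of the same regularity. If also $\ell_p\,sp=0$, then $\ell=\ell^{\rm can}$, formally or on any invariant domain star-shaped about $0$.*

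**(D) Characterization.** *Let $\mathbb G$ be any dynamical Poisson groupoid over $U\ni0$. If $\mathbb G$ is bidynamical, then $\mathfrak g$ has a reductive decomposition $\mathfrak l\oplus\mathfrak m$. Conversely, if $\mathfrak g$ has one, then $\mathbb G$ is bidynamical over the invariant open set $U_0=\{p:[0,1]p\subset U\}$, which is all of $U$ when $U$ is star-shaped.*

### Previous work, and what is new

Alekseev and Meinrenken [AM] found the solution for $\mathfrak l=\mathfrak g$ quadratic. Etingof and Schiffmann [ES] proved formal gauge uniqueness for reductive pairs with $\varpi=0$, and existence under a compatibility condition. Parmentier and Pujol [PP] proved a closed formula and duality, again under compatibility conditions.

Pujol [P] removed these conditions. He proved (A), (B) and the formal case of (C), and deduced the characterization, whose necessity part is from [PP]. His is the only proof I know in this generality. It defines $\ell^{\rm can}$ by a nonlinear differential equation and verifies (1) by a long computation and an induction. Further inductions give the closed formula. Duality is then obtained by constructing a Lie algebra bundle isomorphism and a connection, and checking flatness and compatibility.

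**The new proof** replaces all these steps by one observation. The map $s$, viewed as a section of a Courant algebroid, generates an automorphism $e^N$. This automorphism carries the constant subbundle $TU\oplus\mathfrak g^\star$ to the subbundle that encodes $\ell^{\rm can}$, and the same automorphism is the duality. There is no induction, and (1) is never checked on a formula. No result of [P] is used.

To my knowledge three statements are also new:

- the smooth and analytic cases of (C);
- the converse in (D) for arbitrary solutions, whereas the argument in [P] covers the canonical solution and reaches the others only formally;
- the example in Section 5, which shows that this converse fails on general contractible domains. Thus [P, Theorem 3.7] needs a qualification such as the one in (B) or (D).

The encoding of dynamical $r$-matrices as Dirac structures is due to Liu and Xu [LX]; see [Al] for a recent account. Alekseev, Bursztyn and Meinrenken [ABM] derived the solution of [AM] from the Dirac geometry of the exponential map. The element $e^{sp}$ already appears in the formulas of [PP, P]. Section 4 uses the scaling idea of Bursztyn, Lima and Meinrenken [BLM], and Moser's deformation method. We prove what we need from these ideas.

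## 2. Solutions as Dirac structures

Let $E=TU\oplus\mathfrak d\oplus T^*U$, with fibre $\mathfrak l^*\oplus\mathfrak d\oplus\mathfrak l$. Its *anchor* is the projection to $TU$. For sections $u=(X,a,\mu)$ and $v=(Y,b,\nu)$, put
$$\langle u,v\rangle=\mu(Y)+\nu(X)+(a,b),$$
$$[\![u,v]\!]=\big([X,Y],\ [a,b]+\partial_Xb-\partial_Ya,\ \mathcal L_X\nu-\iota_Yd\mu+(da,b)\big).$$
This is the standard Courant algebroid of $U$ times $\mathfrak d$.

A *Dirac structure* is a Lagrangian subbundle whose sections are closed under the bracket. For example, $A=TU\oplus\mathfrak g$ is one. On a Lagrangian subbundle the bracket is skew and satisfies $[\![u,hv]\!]=h[\![u,v]\!]+(\partial_Xh)v$, so closure can be tested on a frame.

For $z\in\mathfrak l$, put
$$\theta_z=(X_z,z,0)\in A,\qquad \epsilon_z=(X_z,z,z).$$
Bracketing on the left with either section gives $\mathcal L_{X_z}+\operatorname{ad}_z$, the natural action of $\mathfrak l$ on sections of $E$. Hence $A$, and every Dirac structure containing all the $\epsilon_z$, is $\mathfrak l$-invariant.

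Given $\ell$, let $F_\ell$ be spanned by the $\epsilon_z$ and the sections $\gamma_\xi=(-\bar\xi,\hat\xi,0)$, for $\xi\in\mathfrak g^*$.

**Lemma 1.** *The map $\ell\mapsto F_\ell$ is a bijection from solutions to Dirac structures that are complementary to $A$ and contain all the $\epsilon_z$.*

*Proof.* A complement of $A$ contains, for each $\xi$, a unique element of the form $(\alpha,\xi+\ell\xi,0)$ with $\ell\xi\in\mathfrak g$. This element is orthogonal to all $\epsilon_z$ exactly when $\alpha=-\bar\xi$. These elements are mutually orthogonal exactly when $\ell$ is skew, and the $\epsilon_z$ are always mutually orthogonal. So the Lagrangian complements containing the $\epsilon_z$ are the $F_\ell$ with $\ell$ skew.

The brackets of the generators are
$$\begin{aligned}
[\![\epsilon_z,\epsilon_w]\!]&=\epsilon_{[z,w]},\\
[\![\epsilon_z,\gamma_\xi]\!]&=\big(\bar\xi\circ\operatorname{ad}_z,\ \partial_{X_z}\hat\xi+[z,\hat\xi],\ 0\big),\\
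[\![\gamma_\xi,\gamma_\eta]\!]&=\big(0,\ [\hat\xi,\hat\eta]-\partial_{\bar\xi}\hat\eta+\partial_{\bar\eta}\hat\xi,\ (d\hat\xi,\hat\eta)\big).
\end{aligned}$$
The second lies in $F_\ell$ exactly when (2) holds, and then
$$[\![\epsilon_z,\gamma_\xi]\!]=-\gamma_{\xi\circ\operatorname{ad}_z}.\tag{6}$$
The third is orthogonal to $\epsilon_z$ exactly when (2) holds, and to $\gamma_\zeta$ exactly when (1) holds. ∎

**Lemma 2.** *The pairing $-\langle\,,\rangle$ identifies $F_\ell$ with the Lie algebroid $A^*$ of (4).*

*Proof.* The algebroid $A^*$ is the conormal bundle of the units, with $[df,dg]=d\{f,g\}$ for functions vanishing there. The bundle $A$ consists of the directions of $(q,x)$. Near the units, take
$$f=(q-p)(z)+\xi(\log x),\qquad g=(q-p)(w)+\eta(\log x).$$
Their differentials correspond to $-\epsilon_z-\gamma_\xi$ and $-\epsilon_w-\gamma_\eta$. At the units, $\{f,h(q)\}=\partial_{\bar\xi-X_z}h$, so the anchors agree. Also
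$$\{f,g\}=(p-q)([z,w])+(Dg,z-\operatorname{Ad}_xz)-(Df,w-\operatorname{Ad}_xw)+\big(Df,(\Pi_x+\operatorname{Ad}_x\ell_q\operatorname{Ad}_x^*-\ell_p)Dg\big).$$
Its derivative at a unit along $(\alpha,y)\in A$ is
$$-\alpha([z,w])-(\partial_\alpha\hat\xi,\hat\eta)-([z+\hat\xi,w+\hat\eta],y).$$
This equals $-\langle[\![\epsilon_z+\gamma_\xi,\epsilon_w+\gamma_\eta]\!],(\alpha,y,0)\rangle$. ∎

Put $\Theta=T\oplus(-T^*)^{-1}$ in the definition of duality. By Lemma 2, two dynamical groupoids are dual exactly when there is a bundle map $\Theta:E'\to E$ that negates the pairing and restricts to Lie algebroid isomorphisms
$$A'\to F_\ell,\qquad F_{\ell'}\to A.\tag{7}$$

We now produce automorphisms of $E$. For $c:U\to\mathfrak d$, the operator $N_c=[\![(0,c,0),\cdot]\!]$ is the bundle endomorphism
$$N_c(X,a,\mu)=\big(0,\ [c,a]-\partial_Xc,\ (dc,a)\big).$$
The *flow* of a family $c_t$ is the solution of the pointwise linear equation $\dot\Psi_t=N_{c_t}\Psi_t$ with $\Psi_0=1$.

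**Lemma 3.** *Flows preserve the anchor, the pairing and the bracket. If each $c_t$ is equivariant and $(c_t(p),z)=k\,p(z)$ for all $z\in\mathfrak l$, with $k$ a constant, then*
$$\Psi_t(X_z,z,\mu)=(X_z,z,\mu+ktz).\tag{8}$$

*Proof.* The operator $N_c$ is skew and its image has zero anchor. It remains, for the first claim, to see that $N_c$ is a derivation of the bracket. In the $\mathfrak d$-component, this is the Jacobi identity for vector fields acting on $\mathfrak d$-valued functions. The $T^*U$-component of $[\![N_cu,v]\!]+[\![u,N_cv]\!]$ is
$$(\partial_Yc,da)-(dc,\partial_Ya)+(d[c,a]-d\partial_Xc,b)+\mathcal L_X(dc,b)+(da,[c,b]-\partial_Yc).$$
By invariance of the form, this equals $(dc,[a,b]+\partial_Xb-\partial_Ya)$, as required.

For (8), equivariance gives $N_{c_t}(X_z,z,\mu)=(0,0,d(c_t,z))=(0,0,kz)$. ∎

## 3. Existence and duality

Assume (H), and work over all of $\mathfrak l^*$. Since $\mathfrak g^\star$ is a Lagrangian subalgebra, $B=T\mathfrak l^*\oplus\mathfrak g^\star$ is a Dirac structure. Put $N=N_s$ and
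$$F=e^NB.$$

**Proof of (A).** By Lemma 3, $F$ is a Dirac structure and contains $e^N\theta_z=\epsilon_z$. By Lemma 1, it defines a solution on the invariant open set where it is complementary to $A$. We only have to read off the formula.

Since $N(\alpha,a,\mu)=(0,[sp,a]-s\alpha,\mathrm{pr}_{\mathfrak l}a)$, summing the exponential series gives
$$e^{-N}(\alpha,a,0)=\big(\alpha,\ \phi_0a+\phi_1s\alpha,\ -\mathrm{pr}_{\mathfrak l}(\phi_1a+\phi_2s\alpha)\big).$$
This lies in $B$ exactly when it is orthogonal to the $\theta_z$, to $\mathfrak l^\perp$ and to $T\mathfrak l^*$. The first condition says $(\alpha,a,0)\perp\epsilon_z$. The other two say $Pa+Qs\alpha=0$. Thus, for $\xi\in\mathfrak g^*$ and $x\in\mathfrak g$,
$$(\alpha,\xi+x,0)\in F\iff \alpha=-\bar\xi\ \text{ and }\ Px=Qs\bar\xi-P\xi .$$
Taking $\xi=0$ shows that $F$ is complementary to $A$ exactly on $U^{\rm can}$. General $\xi$ gives (5).

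If $p=0$ or $\xi=sp$, then $\phi_k\xi$ and $\phi_ks\bar\xi$ lie in $\mathfrak g^*$, so (5) vanishes. Finally, $U^{\rm can}$ is dense. If $\ell^{\rm can}$ extends continuously to a point, then $F=F_{\ell^{\rm can}}$ there by continuity, so the point lies in $U^{\rm can}$. ∎

For example, if $\mathfrak l=\mathfrak g$ and $\varpi=0$, then (5) is the function $\coth\tau-1/\tau$ of $\tau=\operatorname{ad}_{sp}$, the Alekseev–Meinrenken solution.

**Proof of (B).** Let $E^\star,A^\star,B^\star,N^\star,F^\star$ be the same objects for $\mathcal G^\star$. The map
$$J:E^\star\to E,\qquad J(X,a,\mu)=(X,a,-\mu)$$
preserves anchors and brackets and negates the pairing. It satisfies $JA^\star=B$ and $JB^\star=A$. Since $s^\star=-s$, it also satisfies $JN^\star=-NJ$. So $\Theta=e^NJ$ gives
$$\Theta A^\star=e^NB=F,\qquad \Theta F^\star=e^NJe^{N^\star}B^\star=JB^\star=A.$$
Hence $F^\star$ is complementary to $A^\star$ exactly where $F$ is complementary to $A$, and on that set $\Theta$ is a duality as in (7). ∎

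## 4. Arbitrary solutions

We use one elementary fact.

**Transport.** *Let $\Psi_t$ be the flow of $c_t$, and let $F_t$, for $0\le t\le1$, be a continuous family of subbundles. Suppose that for $t>0$ it has a frame of sections $u_t$ with $\dot u_t-N_{c_t}u_t\in F_t$. Then $F_t=\Psi_tF_0$.*

Indeed, the derivatives of the frame $\Psi_t^{-1}u_t$ lie in its span. That span is therefore constant for $t>0$, and by continuity also at $t=0$.

For formal solutions, read "function" as "power series in $p$ with coefficients smooth in $t$", and "subbundle" as "direct summand". All differential equations below are ordinary equations in $t$, which can be solved modulo each power of $p$. Complementarity is tested at $p=0$. The arguments then apply unchanged.

**Lemma 4.** *Assume (H). Let $\ell$ be a solution with $\ell_0=0$, formal or on a star-shaped $U$. Put $b_t(p)=\ell_{tp}\,sp$, and let $\Psi_t$ be the flow of $s+b_t$. Then $F_\ell=\Psi_1B$, and (8) holds with $k=1$.*

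*Proof.* The map $b_t$ is $\mathfrak g$-valued. It is equivariant by (2), because $\varpi|_{\mathfrak l}=0$. This gives (8).

For $t>0$, pull sections back by $p\mapsto tp$:
$$\kappa_t(X,a,\mu)(p)=\big(t^{-1}X(tp),\ a(tp),\ t\mu(tp)\big).$$
This preserves brackets. The subbundle $F_t=\kappa_tF_\ell$ has a frame given by
$$(X_z,z,tz),\qquad(0,\ \xi+\ell_{tp}\xi,\ 0),\qquad\big(-\alpha,\ t(s\alpha+\ell_{tp}s\alpha),\ 0\big),$$
where $z,\xi,\alpha$ run through bases of $\mathfrak l,\mathfrak l^\perp,\mathfrak l^*$. At $t=0$ this becomes a frame of $B$, so we set $F_0=B$.

The section $r(p)=-\gamma_{sp}(p)=(p,-sp-\ell_psp,0)$ lies in $F_\ell$, and $\kappa_tr=(p,-t(s+b_t),0)$. Let $u$ be a section of $F_\ell$ and put $u_t=\kappa_tu$. Then $t\dot u_t$ is the Lie derivative of $u_t$ along the Euler field, namely $[\![(p,0,0),u_t]\!]$. Therefore
$$t\,(\dot u_t-N_{s+b_t}u_t)=[\![\kappa_tr,u_t]\!]=\kappa_t[\![r,u]\!]\in F_t .$$
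Transport gives $F_\ell=F_1=\Psi_1B$. ∎

**Proof of (D).** Suppose that $\mathfrak g$ has a reductive decomposition. Replace the complement $\mathfrak g^*\subset\mathfrak d$ by the graph of $\ell_0$. This leaves $E$, $A$, $F_\ell$ and the $\epsilon_z$ unchanged. By Lemma 1 we may therefore assume $\ell_0=0$, and then (H) holds.

Over $U_0$, put $\Theta=\Psi_1J$. Lemma 4 gives
$$\Theta A^\star=F_\ell,\qquad \Theta\epsilon_z=\Psi_1(X_z,z,-z)=\theta_z\in A.$$
So $\Theta^{-1}A$ is a Dirac structure complementary to $A^\star$ and containing the $\epsilon_z$. By Lemma 1 it equals $F_{\ell'}$ for a solution $\ell'$ of $\mathcal G^\star$, and $\Theta$ is a duality.

Conversely, let $\Theta:E'\to E$ be any duality as in (7). It preserves anchors and negates the pairing, so it negates $(0,0,z)=\epsilon_z-\theta_z$. Comparing components in $A\oplus F_\ell$ gives
$$\Theta\epsilon'_z=\theta_z,\qquad\Theta\theta'_z=\epsilon_z.\tag{9}$$
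At $p=0$, the kernel of the anchor of $F_{\ell'}$ is the Lie algebra $\{\epsilon'_z\}\oplus\{\gamma'_\xi:\bar\xi=0\}$. This decomposition is reductive by (6). The map $\Theta$ sends this Lie algebra isomorphically onto $\mathfrak g$, and by (9) it sends the first summand onto $\mathfrak l$. ∎

**Proof of (C).** Work formally or over $U_0$. If $\ell_psp=0$, then $b_t=0$. Lemma 4 gives $F_\ell=e^NB$, so $\ell=\ell^{\rm can}$.

In general, put $\Xi_t=e^{(1-t)N}\Psi_t$. The Dirac structures $C_t=\Xi_tB$ join $C_0=F$ to $C_1=F_\ell$, and they all contain $\Xi_t\theta_z=\epsilon_z$. Since $b_t=O(p^2)$, we have $\Xi_t=e^N$ at $p=0$. So all the $C_t$, for $0\le t\le 1$, are complementary to $A$ on an invariant neighbourhood of $0$. We restrict to it.

Differentiating $\Xi_t$ gives
$$\dot\Xi_tu=[\![w_t,\Xi_tu]\!],\qquad w_t=e^{(1-t)N}(0,b_t,0).$$
The section $w_t$ is $\mathfrak l$-invariant and $O(p^2)$. By (8), $\langle w_t,\epsilon_z\rangle=(b_t,z)=0$.

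Decompose $w_t$ along $A\oplus C_t$. Its $A$-component is again invariant, $O(p^2)$, and orthogonal to the $\epsilon_z$. The last property says that its anchor vanishes. So it has the form $(0,x_t,0)$, with $x_t$ an equivariant $\mathfrak g$-valued map. Bracketing with the $C_t$-component preserves sections of $C_t$. Transport, applied to the frames $\Xi_tu$ with $u$ in a frame of $B$, shows that the flow $\Phi_t$ of $x_t$ satisfies $\Phi_1F=F_\ell$.

It remains to recognize $\Phi_1$ as a gauge transformation. Solve $\dot\sigma\sigma^{-1}=x_t$ in $G$, starting from $1$. Then $\sigma$ is equivariant and $\sigma=1+O(p^2)$. The form $\rho=d\sigma\,\sigma^{-1}$ satisfies $\dot\rho=dx_t+[x_t,\rho]$. Since $\mathfrak g$ is isotropic, differentiation in $t$ verifies that
$$\Phi_t(\alpha,a,\mu)=\big(\alpha,\ \operatorname{Ad}_\sigma a-\rho\alpha,\ \mu+(\rho,\operatorname{Ad}_\sigma a)\big).\tag{10}$$
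Take $t=1$, $\eta=\operatorname{Ad}_\sigma^*\xi$, and the generator $\gamma_\eta$ of $F$. The element $\Phi_1\gamma_\eta-\epsilon_{\rho^*\xi}$ of $F_\ell$ has last component $0$. By (3), its middle component is $\xi+(\ell^{\rm can})^\sigma\xi$. Hence $\ell=(\ell^{\rm can})^\sigma$. ∎

The functoriality statement of [P] follows too. Let $\psi$ be a morphism of quasi-bialgebras satisfying (H) that fixes $\mathfrak l$ and maps $\mathfrak m$ into $\mathfrak m'$. Then $\psi\ell^{\rm can}\psi^*$ is a solution satisfying both normalizations, so it is the canonical one.

## 5. Contractibility is not enough

This section is not needed for the theorem. It explains the restriction on the domain in (D).

**Proposition.** *There are a real reductive pair $(\mathfrak g,\mathfrak l)$ and a smooth solution on a contractible invariant open set $U\ni0$ whose groupoid has no dynamical dual over $U$.*

*Proof.* Let $\mathfrak l$ have basis $z_1,\dots,z_4$ and let $\mathfrak m$ have basis $m_1,m_2,j$. The nonzero brackets are
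$$[z_1,z_2]=[m_1,m_2]=z_3,\qquad[j,z_i]=m_i,\qquad[j,m_i]=-z_i\quad(i=1,2).$$
Take $\varpi=\varphi=0$, so that $\ell^{\rm can}=0$. Write $p_i=p(z_i)$ and put
$$W=\{p_3>0\},\qquad U=W\cup\{p_4<1\}\cup\{p_4>2\}.$$
The set $U$ is invariant. It is contractible, since increasing $p_3$ retracts it onto $\{p_3\ge1\}$.

*The solution.* Choose a smooth function $\vartheta$ equal to $0$ on $(-\infty,1]$ and to $\pi$ on $[2,\infty)$. On $W$, put
$$v=(p_1z_2-p_2z_1)/p_3,\qquad\Sigma=\vartheta(p_4)\operatorname{Ad}_{e^v}j,\qquad\sigma=e^\Sigma.$$
The element $e^v$ carries $(0,0,p_3,p_4)$ to $p$, and the stabilizer of that point in $\exp\mathfrak l$ is central in $G$. So $\Sigma$ is equivariant. The automorphism $\Phi=e^{N_\Sigma}$ preserves $A$, and it fixes the $\epsilon_z$ by (8). By Lemma 1 and (10), $\Phi F=F_\ell$, where $\ell=0^\sigma$ is a solution on $W$.

Clearly $\ell=0$ for $p_4<1$. For $p_4>2$ we have $\sigma=e^{2v}e^{\pi j}$. At the points with $p_1=p_2=0$, the map $\rho=2\,dv:\mathfrak l^*\to\mathfrak l$ is skew, and $\operatorname{Ad}_\sigma$ negates $z_1,z_2$. So (3) gives $\ell\xi=-\rho\bar\xi+\rho\bar\xi=0$ there. By equivariance, $\ell=0$ on $W\cap\{p_4>2\}$. Thus $\ell$ extends by zero to a solution on $U$.

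*The obstruction.* Let $K$ be the kernel of the anchor of $F_\ell$. Call a section $\chi$ of $K^*$ *parallel* if $\chi([\![u,k]\!])=\partial_X\chi(k)$ for all sections $k$ of $K$ and $u=(X,\cdot,\cdot)$ of $F_\ell$.

Let $\lambda\in\mathfrak l^*$ be the coefficient of $z_1$. It vanishes on $[\mathfrak l,\mathfrak l]$. For the zero solution, the $\mathfrak g$-components of sections of $F$ lie in $\mathfrak l$, and $\chi_0(0,a,\mu)=\lambda(\mathrm{pr}_{\mathfrak g}a)$ is parallel. Hence
$$\chi=\chi_0\circ\Phi^{-1}:(0,a,\mu)\mapsto\lambda(\operatorname{Ad}_\sigma^{-1}\mathrm{pr}_{\mathfrak g}a)$$
is parallel for $\ell$ on $W$. It equals $\chi_0$ for $p_4<1$ and $-\chi_0$ for $p_4>2$, so it extends to a parallel section on $U$.

Suppose a duality $\Theta$ exists, and put $k=\Theta(0,z_1,0)$. This section commutes with $\Theta(\alpha,0,0)$ for every constant $\alpha$, so $\chi(k)$ is constant. Where $p_3=0$ we have $X_{z_1}=0$, so $k=\epsilon_{z_1}$ there by (9). Hence $\chi(k)=1$ at the origin and $\chi(k)=-1$ at $(0,0,0,3)$, a contradiction. ∎
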